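\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\rem}{\medskip\noindent{\it Remark.} }

\title{\bf Regularity and oscillating singularities for scaling invariant polyharmonic equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study weak solutions of $(-\Delta)^mu+|u|^{p-1}u=f$ in a domain of $\R^N$, with $p$ above the Sobolev exponent. We find an explicit exponent $p^*$ below which every solution is locally bounded, and we show that it is optimal for complex valued solutions. For each $m\geq3$ we construct unbounded real valued solutions with smooth data in large dimensions.}

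\tableofcontents

\section{Introduction}

This article deals with the interior regularity of the solutions of
\begin{equation}\label{eq}
(-\Delta)^mu+|u|^{p-1}u=f\quad\text{in }\Omega\subset\R^N,
\end{equation}
where $m\geq1$ is an integer, $N>2m$, $p>1$ and $f$ is bounded. The unknown takes its values in $\R^d$, and $d=1$ is the classical case. A {\it weak solution} is a function $u\in H^m_{loc}\cap L^{p+1}_{loc}$ which satisfies \eqref{eq} in the sense of distributions. If $\Omega$ is bounded, the Dirichlet problem has exactly one solution in $H^m_0\cap L^{p+1}$, the minimizer of the strictly convex functional
\begin{equation}\label{func}
\int_\Omega\Big(\frac12|\nabla^mu|^2+\frac{|u|^{p+1}}{p+1}-f\cdot u\Big)dx.
\end{equation}
The question, which goes back to the 1970s, is whether the good sign of the nonlinearity makes weak solutions classical, whatever the value of $p$.

For $m=1$ this follows from the maximum principle. For $m=2$, Tomi \cite{To} obtained classical solutions for monotone nonlinearities. For general $m$, von Wahl \cite{vW} and Luckhaus \cite{Lu} proved regularity up to the Sobolev exponent
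$$p_S=\frac{N+2m}{N-2m}.$$
Grunau and Sweers \cite{GS} allowed any growth for one sign of $u$, with a restriction for the other sign which excludes odd supercritical powers; see \cite{GGS} for the background. If $N\leq2m+2$, pointwise a priori bounds can be drawn from the weighted positivity of $(-\Delta)^m$ proved by Maz'ya \cite{Ma2}. For $m\geq3$, $N\geq2m+3$ and $p>p_S$ we know of neither a regularity theorem nor a counterexample. The classical singular examples for higher order equations, such as those of \cite{Ma1}, rely on discontinuous coefficients or on a nonlinear principal part.

We show that the answer is negative for every $m\geq3$. From now on $p>p_S$, and
\begin{equation}\label{ab}
g(u)=|u|^{p-1}u,\qquad a=\frac{2m}{p-1},\qquad b=N-2m-a,\qquad\delta=b-a>0.
\end{equation}
When $f=0$, the equation is invariant under $u\mapsto k^au(k\,\cdot)$. If $u(x)=|x|^{-a}v(t)$ with $t=\ln|x|$, it becomes the autonomous equation
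\begin{equation}\label{ode}
P(\partial_t)v+g(v)=0,\qquad P(\lambda)=\prod_{j=0}^{m-1}(a+2j-\lambda)(b+2j+\lambda).
\end{equation}
Since $P(0)>0$, its only equilibrium is $0$. Thus there is no self-similar radial singular solution. However a {\it cycle} of \eqref{ode}, that is a nonconstant periodic solution, would produce a singularity of finite energy.

Our strategy comes from the study of $-\Delta u=u^p+M|\nabla u|^{\frac{2p}{p+1}}$ by Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite{BGV}. Their autonomous system has no Lyapunov function in general, and the relevant threshold is the value of $M$ at which the characteristic roots reach the imaginary axis. On one side of it they exclude cycles by integrating along the orbit and using convexity \cite[Lemmas 3.2, 4.3]{BGV}. On the other side they find cycles, hence oscillating singular solutions, and they locate closed orbits by the change of sign of a function which measures a mismatch. We follow this scheme for an equation of order $2m$, with other tools in place of the phase plane.

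If we freeze $|v|^{p-1}=k>0$ in \eqref{ode}, the characteristic equation is $P(\lambda)+k=0$. It has an imaginary root for some $k$ exactly when the {\it phase}
\begin{equation}\label{theta}
\theta(\xi)=-\arg P(i\xi)=\sum_{j=0}^{m-1}\Big(\arctan\frac{\xi}{a+2j}-\arctan\frac{\xi}{b+2j}\Big)
\end{equation}
reaches the value $\pi$. When $p$ increases, $a$ decreases and $b$ increases. Hence $\Theta=\max_{\xi>0}\theta(\xi)$ is a continuous, strictly increasing function of $p$, which tends to $0$ as $p\to p_S$. We set
\begin{equation}\label{pstar}
p^*=p^*(N,m)=\sup\{p>p_S:\ \Theta<\pi\}\in(p_S,\infty].
\end{equation}

\stmt{Proposition 1}{1- If $m\leq2$ or $N\leq2m+4$, then $p^*=\infty$. If $N\geq2m+5$, then $p^*>\frac{N+2m-4}{N-2m-4}$.

\noindent 2- Let $m=3$ and $S=N-2$. Then $p^*=\infty$ if and only if $N\leq30$. For $N\geq31$,
$$p^*=\frac{N+6-\delta_*}{N-6-\delta_*},\qquad\delta_*=\Big(\frac{3S^2+32+3S\sqrt{S^2-64}}{8}\Big)^{1/2}.$$}

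Our first result holds for arbitrary weak solutions, with no symmetry and no boundary condition.

\stmt{Theorem A}{Let $d\geq1$, $p_S<p<p^*$ and $f\in L^\infty(\Omega)$. Then every weak solution of \eqref{eq} satisfies
\begin{equation}\label{KO}
|u(x)|\leq C\Big({\rm dist}(x,\partial\Omega)^{-\frac{2m}{p-1}}+\|f\|_{L^\infty}^{1/p}\Big)\quad\text{a.e. in }\Omega,
\end{equation}
with $C=C(N,m,p,d)$. In particular $u\in C^{2m}(\Omega)$ if $f$ is H\"older continuous, and $u=0$ if $\Omega=\R^N$ and $f=0$.}

The Liouville property contained in this statement extends the one obtained by Bernis \cite{Be} for subcritical $p$. As soon as $d\geq2$, the exponent $p^*$ is exact. We identify $\R^2$ with $\mathbb C$.

\stmt{Theorem A'}{If $p\geq p^*$, there exist $c,\beta>0$ such that $u(x)=c|x|^{-a+i\beta}$ is a weak solution of \eqref{eq} in $\R^N$ with $f=0$.}

In terms of \eqref{ode}, this solution is a circle described at constant speed. In the real case the cycles are no longer explicit.

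\stmt{Theorem B}{Let $d=1$ and $m\geq3$. In each of the following cases, equation \eqref{eq} with $f=0$ has a weak solution $u(x)=|x|^{-a}v(\ln|x|)$ in $\R^N$, where $v$ is periodic and changes sign.

\noindent 1- $N\geq2m+38+\frac{42m}{p-1}$.

\noindent 2- $N=2m+D$ with $D\geq5$, $p\geq\frac{N+2m-4-\eps}{N-2m-4-\eps}$ with $0<\eps<1$, and $m\geq m_0(D,\eps)$.}

\stmt{Theorem B'}{Under the assumptions of Theorem B, or of Theorem A' if $d\geq2$, let $\Omega$ be any bounded domain. Then there exists $f\in C^1_c(\Omega)$ for which the minimizer of \eqref{func} in $H^m_0\cap L^{p+1}$ is unbounded near an interior point. If $p$ is an odd integer, one can take $f\in C_c^\infty(\Omega)$.}

For instance the scalar equation $-\Delta^3u+u^3=f$ has singular solutions with smooth $f$ in every dimension $N\geq107$. Theorems A and B also give two sharp statements for real solutions. Regularity holds for all $N$ and all $p$ if and only if $m\leq2$. When $m$ is large, it holds for all $p$ if and only if $N\leq2m+4$. We do not determine the exact real threshold for each pair $(N,m)$.

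The limit $p=\infty$ has a geometric meaning.

\stmt{Theorem C}{Assume $p^*<\infty$, for instance $m=3$ and $N\geq31$. Then, for some $\beta>0$, the map $u(x)=|x|^{i\beta}$ is the unique minimizer of $\int_{B_1}|\nabla^mw|^2$ among the maps $w\in H^m(B_1;S^1)$ such that $w-u\in H^m_0$. Its tangent maps at $0$ are all the maps $e^{i\gamma}u$, $\gamma\in\R$, and none of them is homogeneous.}

Thus, in these dimensions, no monotonicity formula can force the tangent maps of minimizing polyharmonic maps to be homogeneous. Such formulas are known for $m=2$ \cite{CWY}, and for $m=3$ under a restriction on $N$ \cite{Bl}.

Several of our tools have earlier sources. The sign of the quadratic form $\int P(\partial_t)v\cdot v_t$ underlies the monotonicity formulas for the equation with a source term \cite{DDWW,Bl,LWZ,AW}. The test function of Section 3 is a multiplier of the type introduced by Zames and Falb \cite{ZF} in control theory. Section 4 combines the variation diminishing property on the circle \cite{MSW} with a fixed point argument in the spirit of Jones \cite{Jo}. Oscillating solutions with a periodic profile in logarithmic time were constructed for $y^{(n)}+|y|^{p-1}y=0$ by Astashova \cite{As}.

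\section{General properties of the equation}

\subsection{Reduction to an autonomous equation}

We write $a_j=a+2j$ and $b_j=b+2j$. If $Y$ is a spherical harmonic of degree $\ell$, then $-\Delta(r^sY)=(\ell-s)(N-2+\ell+s)r^{s-2}Y$. Given a point $x_0$, we put
\begin{equation}\label{EF}
v(t,\sigma)=e^{at}u(x_0+e^t\sigma),\qquad(t,\sigma)\in\cC=\R\times S^{N-1}.
\end{equation}
Since $a+2m=ap$, equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\cP v+g(v)=F,\qquad F=e^{apt}f(x_0+e^t\sigma).
\end{equation}
Here $\cP$ is a differential operator of order $2m$ on $\cC$, invariant under translations in $t$. On the harmonics of degree $\ell$ it acts as $P_\ell(\partial_t)$, where
$$P_\ell(\lambda)=\prod_{j=0}^{m-1}(a_j+\ell-\lambda)(b_j+\ell+\lambda).$$
We have $P_\ell(i\xi)=R_\ell(\xi)e^{-i\theta_\ell(\xi)}$, where $R_\ell(\xi)$ is comparable to $(1+\xi^2+\ell^2)^m$ and
\begin{equation}\label{thetal}
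\theta_\ell(\xi)=\sum_{j=0}^{m-1}\int_a^b\frac{\xi\,ds}{(s+2j+\ell)^2+\xi^2}.
\end{equation}
Notice that $\theta_0=\theta$. We write $R=R_0$.

\subsection{The phase function}

\begin{lemma}\label{phase}
For $\xi>0$ and $\ell\geq0$ there holds
$$0<\theta_\ell(\xi)\leq\min\Big\{\Theta,\ \frac{m\delta\,\xi}{(a+\ell)^2+\xi^2}\Big\}.$$
\end{lemma}

\begin{proof}
Only the bound by $\Theta$ is not apparent from \eqref{thetal}. The number $\theta_\ell(\xi)$ is the value at $z=\ell+i\xi$ of ${\rm Im}\sum_j\big(\log(a_j+z)-\log(b_j+z)\big)$. This function is harmonic in the closed right half-plane, tends to $0$ at infinity, and is at most $\Theta$ on the imaginary axis. The maximum principle applies.
\end{proof}

\begin{proof}[Proof of Proposition 1]
1- Each term in \eqref{theta} is smaller than $\pi/2$, which settles the case $m\leq2$. If $\delta\leq4$, then $b_j\leq a_{j+2}$ and the sum telescopes:
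$$\theta(\xi)<\arctan\frac\xi{a}+\arctan\frac\xi{a+2}<\pi.$$
Since $\delta=N-2m-\frac{4m}{p-1}$, the condition $\delta\leq4$ always holds if $N\leq2m+4$. Otherwise it means $p\leq\frac{N+2m-4}{N-2m-4}$.

2- For $m=3$ we have $0<\theta<3\pi/2$, so $\theta(\xi)=\pi$ if and only if $P(i\xi)$ is real. Put $\Pi=(a+2)(b+2)=(S^2-\delta^2)/4$. By expansion, ${\rm Im}\,P(i\xi)=-\delta\xi\,Q(\xi^2)$ with
$$Q(s)=3s^2-(S^2-10\Pi-16)s+3\Pi^2+16\Pi+16-4S^2.$$
The discriminant of $Q$ is $4\delta^4-(3S^2+32)\delta^2+48S^2+64$.

The phase increases with $N$ and with $p$, so we first consider the limit $a=0$. For $N=30$ we find $Q(s)=3s^2-248s+5824$, which has no real root. For $N=31$ we find $Q(s)=3s^2-285s+6264$, which has two simple positive roots. Hence $p^*<\infty$ if and only if $N\geq31$.

For $p=p^*$ the maximum of $\theta$ equals $\pi$, so $Q$ has a double positive root. Thus the discriminant vanishes and $2(S^2-10\Pi-16)=5\delta^2-3S^2-32>0$. This inequality selects the larger root in $\delta^2$, which is $\delta_*^2$.
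\end{proof}

\subsection{Explicit singular solutions}

\begin{lemma}\label{weak}
If $v\not\equiv0$ is a periodic solution of \eqref{ode}, then $u(x)=|x|^{-a}v(\ln|x|)$ is a weak solution of \eqref{eq} in $\R^N$ with $f=0$, and it is unbounded near $0$.
\end{lemma}

\begin{proof}
We have $|\nabla^ku|\leq C|x|^{-a-k}$ for $k\leq2m$. As $a+2m<N$, these derivatives are locally integrable and coincide with the distributional ones. Hence the equation holds across the origin. Finally $2(a+m)=a(p+1)=N-\delta<N$, so $u\in H^m_{loc}\cap L^{p+1}_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem A']
Since $\Theta\geq\pi$, there is $\beta>0$ with $\theta(\beta)=\pi$, that is $P(i\beta)=-R(\beta)$. Then $v(t)=R(\beta)^{\frac1{p-1}}e^{i\beta t}$ solves \eqref{ode}, and Lemma \ref{weak} applies.
\end{proof}

\subsection{Upper estimate of the energy}

The next bound is valid for every $p$. It is of the type used in \cite{Be}.

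\begin{lemma}\label{energy}
Let $0<\rho\leq1$ and let $u$ be a weak solution in $B_{2\rho}(x_0)$ with $|f|\leq1$. Then
$$\int_{B_\rho(x_0)}\Big(\sum_{k=0}^m\rho^{2k}|\nabla^ku|^2+\rho^{2m}|u|^{p+1}\Big)dx\leq C\rho^{N-2a},$$
where $C$ does not depend on $u$, $f$ or $\rho$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$ and $x_0=0$. Let $\zeta\in C_c^\infty(B_2)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ in $B_1$. Fix an integer $s\geq m\frac{p+1}{p-1}$ and set
$$A_k=\int\zeta^{2(s-m+k)}|\nabla^ku|^2,\qquad I=\int\zeta^{2s}|u|^{p+1}.$$
By mollification, compactly supported elements of $H^m\cap L^{p+1}$ are admissible test functions. Testing with $\zeta^{2s}u$ gives
$$A_m+I\leq C\sum_{k<m}A_k+C.$$
For $0<k<m$, an integration by parts gives $A_k\leq CA_{k-1}^{1/2}\big(A_k^{1/2}+A_{k+1}^{1/2}\big)$. By induction, $\sum_{k<m}A_k\leq\eps A_m+C_\eps A_0$ for any $\eps>0$. Since $(s-m)(p+1)\geq2s$, Young's inequality yields $A_0\leq\eps'I+C_{\eps'}$ for any $\eps'>0$. We choose $\eps$ and then $\eps'$ small.
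\end{proof}

\section{Study of the weak solutions when $p<p^*$}

In this section $\Theta<\pi$. The constants depend only on $N,m,p,d$.

\subsection{A substitute for a Lyapunov function}

We compare a function on $\cC$ with its translate $w^h(t,\sigma)=w(t+h,\sigma)$. Convexity gives a sign to the nonlinear term, and the condition on the phase gives the same sign to the linear one.

\begin{lemma}\label{coercive}
There exist $h,\kappa\in(0,1)$ and $c>0$ such that, for any $w\in H^m(\cC)\cap L^{p+1}(\cC)$ with compact support,
$$\big\langle\cP w+g(w),\,w-\kappa w^h\big\rangle\geq c\big(\|w\|_{H^m}^2+\|w\|_{L^{p+1}}^{p+1}\big).$$
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int g(w)\cdot(w-\kappa w^h)\geq(1-\kappa)\|w\|_{L^{p+1}}^{p+1}$.

For the linear term we take $\kappa=(1+\eps h)^{-1}$ with $\eps>0$. We expand $w$ in spherical harmonics and take the Fourier transform in $t$. The quadratic form $\langle\cP w,w-\kappa w^h\rangle$ has the symbol
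$${\rm Re}\big(P_\ell(i\xi)(1-\kappa e^{-ih\xi})\big)=\kappa h\,R_\ell(\xi)H_\ell(\xi),$$
where
$$H_\ell(\xi)=\Big(\eps+\frac{1-\cos h\xi}{h}\Big)\cos\theta_\ell(\xi)+\frac{\sin h\xi}{h}\,\sin\theta_\ell(\xi).$$
This function is even in $\xi$. It suffices to choose $\eps$ and $h$ so that $H_\ell(\xi)\geq\eps/4$ for all $\xi\geq0$ and $\ell\geq0$.

By Lemma \ref{phase}, the set $Z=\{(\xi,\ell):\xi\geq0,\ \theta_\ell(\xi)\geq\pi/3\}$ is compact, and on it $\xi>0$ and $\theta_\ell\leq\Theta<\pi$. We fix $\eps>0$ such that $\xi\sin\theta_\ell(\xi)\geq2\eps$ on $Z$. As $h\to0$, $H_\ell$ converges uniformly on $Z$ to $\eps\cos\theta_\ell+\xi\sin\theta_\ell\geq\eps$. So the bound holds on $Z$ for small $h$.

Outside $Z$ we have $\cos\theta_\ell\geq1/2$ and $\sin\theta_\ell\geq0$. If $h\xi\leq\pi$, this gives $H_\ell\geq\eps/2$. If $h\xi>\pi$, then $\sin\theta_\ell\leq m\delta/\xi\leq m\delta h/\pi$. With $s=|\sin h\xi|$ and $1-\cos h\xi\geq s^2/2$, we obtain
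$$H_\ell(\xi)\geq\frac\eps2+\frac{s^2}{4h}-\frac{m\delta}{\pi}s\geq\frac\eps2-h\Big(\frac{m\delta}{\pi}\Big)^2.$$
This is at least $\eps/4$ for small $h$.
\end{proof}

\subsection{Decay of the energy}

The next estimate improves Lemma \ref{energy} by a positive power of $\rho$.

\begin{proposition}\label{decay}
There exist $s_0\in(0,a)$ and $C>0$ such that any weak solution in $B_3$ with $|f|\leq1$ satisfies
$$\int_{B_\rho(x_0)}|u|^{p+1}dx\leq C\rho^{N-(p+1)s_0}\qquad\text{for all }x_0\in B_1,\ 0<\rho\leq1.$$
\end{proposition}

\begin{proof}
Let $v$ be given by \eqref{EF}. For an interval $I\subset(-\infty,0)$ we set
$$\cE(I)=\|v\|_{H^m(I\times S^{N-1})}^2+\|v\|^{p+1}_{L^{p+1}(I\times S^{N-1})},\qquad E(t)=\cE\big((t-2,t+2)\big).$$
The function $\cE$ is additive in $I$. By Lemma \ref{energy}, $E(t)\leq C$ for $t\leq-2$.

\smallskip\noindent{\it Step 1: localization.} Let $t_1<t_2\leq-2$. Choose $\chi(t)\in[0,1]$ equal to $1$ on $[t_1,t_2]$ and supported in $(t_1-1,t_2+1)$, with derivatives bounded independently of $t_1,t_2$. By \eqref{cyl}, the function $w=\chi v$ satisfies
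$$\cP w+g(w)=\chi F+[\cP,\chi]v+(\chi^p-\chi)g(v)\quad\text{in }\cC.$$
We test this equation with $w-\kappa w^h$.

The last two terms are supported in $[t_1-1,t_1]\cup[t_2,t_2+1]$, and $[\cP,\chi]$ has order at most $2m-1$. After at most $m$ integrations by parts in the first one, and by H\"older's inequality in the second one, their contribution is at most $C(E(t_1)+E(t_2))$. The contribution of $\chi F$ is at most $Ce^{apt_2}\|w\|_{L^2}$. Thus Lemma \ref{coercive} yields
\begin{equation}\label{hole}
\cE\big((t_1,t_2)\big)\leq C\big(E(t_1)+E(t_2)+e^{2apt_2}\big).
\end{equation}

\smallskip\noindent{\it Step 2: iteration.} Put $J(t)=\cE((-\infty,t))$. Since $E$ is bounded, \eqref{hole} gives $J(0)\leq C$. Consequently $E(t_1)\to0$ as $t_1\to-\infty$. Using \eqref{hole} again, we get for $t\leq-2$
$$J(t-2)\leq J(t)\leq C\big(J(t+2)-J(t-2)+e^{2apt}\big),$$
and therefore
$$J(t-2)\leq\frac{C}{C+1}J(t+2)+e^{2apt}.$$
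By iteration, $J(t)\leq Ce^{\gamma t}$ on $(-\infty,0]$ for some $\gamma\in(0,a)$. Since $N-a(p+1)=\delta>0$,
$$\int_{B_\rho(x_0)}|u|^{p+1}dx=\int_{-\infty}^{\ln\rho}e^{\delta t}\int_{S^{N-1}}|v|^{p+1}d\sigma\,dt\leq C\rho^{\delta+\gamma}.$$
This is the claim with $s_0=a-\gamma/(p+1)$.
\end{proof}

\subsection{Boundedness of the solutions}

For $1<q<\infty$ and $0<\nu<N$, let $L^{q,\nu}$ be the Morrey space of the functions $\varphi$ on $\R^N$ such that
$$\sup_{x,\rho}\ \rho^{\nu-N}\int_{B_\rho(x)}|\varphi|^q<\infty.$$
Let $I_{2m}$ be the Riesz potential which inverts $(-\Delta)^m$. We use the theorem of Adams \cite{Ad}: {\it if $2mq<\nu$, then $I_{2m}$ is bounded from $L^{q,\nu}$ to $L^{\tilde q,\nu}$, where $\frac1{\tilde q}=\frac1q-\frac{2m}\nu$.} If instead $2mq>\nu$ and $\varphi$ is supported in $B_1$, a dyadic decomposition shows that $\|I_{2m}\varphi\|_{L^\infty}\leq C\|\varphi\|_{L^{q,\nu}}$.

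\begin{proof}[Proof of Theorem A]
Assume first that $\Omega=B_3$ and $|f|\leq1$. Define $s_{k+1}=ps_k-2m$, so that $a-s_k=p^k(a-s_0)$. After increasing $s_0$ slightly, we may assume that no $s_k$ vanishes. Put $\nu=(p+1)s_0<N$, $B^k=B_{2^{-k}}$, and $q_k=\nu/s_k\geq p+1$ as long as $s_k>0$. By Proposition \ref{decay}, $u1_{B^0}$ is bounded in $L^{q_0,\nu}$.

Suppose that $s_k>0$ and that $u1_{B^k}$ is bounded in $L^{q_k,\nu}$. Then $\varphi=(f-g(u))1_{B^k}$ is bounded in $L^{q_k/p,\nu}$. The function $u-I_{2m}\varphi$ is polyharmonic in $B^k$ and bounded in $L^1(B^k)$, hence it is bounded in $L^\infty(B^{k+1})$. If $s_{k+1}>0$, the theorem of Adams shows that $u1_{B^{k+1}}$ is bounded in $L^{q_{k+1},\nu}$. If $s_{k+1}<0$, then $2mq_k/p>\nu$ and $|u|\leq C$ in $B^{k+1}$. The second case occurs after finitely many steps.

In the general case we apply this result to $\rho^au(x_0+\rho\,\cdot)$, with
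$$\rho=\min\Big\{\tfrac13{\rm dist}(x_0,\partial\Omega),\ \|f\|_{L^\infty}^{-1/(ap)}\Big\},$$
or with any $\rho>0$ if this minimum is infinite. This proves \eqref{KO}. The regularity assertion follows from linear elliptic theory.
\end{proof}

\section{Study of the real radial solutions when $p>p^*$}

We look for a cycle of the form $v(t)=cz(\omega t)$, where $z$ is defined on $\T=\R/2\pi\mathbb Z$ and is {\it antiperiodic}, that is $z(\tau+\pi)=-z(\tau)$. We write $\hat z_k=\frac1{2\pi}\int_\T ze^{-ik\tau}d\tau$. For $\omega>0$, let $G_\omega$ be the inverse of $P(\omega\partial_\tau)$ on $\T$. It multiplies $\hat z_k$ by $e^{i\theta(k\omega)}/R(k\omega)$. We need to solve $G_\omega g(z)=-\mu z$ with $\mu>0$.

\subsection{Monotone profiles}

Let $\mathcal A$ be the set of continuous antiperiodic functions, not identically zero, which are nonnegative on some arc of length $\pi$. This set is invariant under change of sign.

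\begin{lemma}\label{zeros}
If $\varphi\in\mathcal A$, then $G_\omega\varphi$ has exactly two zeros on $\T$.
\end{lemma}

\begin{proof}
Up to a constant, $P(\omega\partial_\tau)$ is a product of $2m\geq2$ operators $\partial_\tau+c$ with $c\in\R\setminus\{0\}$. Let $\varphi_1$ be the antiperiodic solution of $\varphi_1'+c\varphi_1=\varphi$, and suppose that $\varphi\geq0$ on $[\tau_0,\tau_0+\pi]$. On this interval $e^{c\tau}\varphi_1$ is nondecreasing and nonconstant, while $\varphi_1(\tau_0+\pi)=-\varphi_1(\tau_0)$. Hence $\varphi_1(\tau_0)<0<\varphi_1(\tau_0+\pi)$, and the zeros of $\varphi_1$ in the interval form a segment $[\tau_1,\tau_2]$. In particular $\varphi_1\in\mathcal A$, so each factor preserves $\mathcal A$.

Next let $\varphi_2$ be the antiperiodic solution of $\varphi_2'+c'\varphi_2=\varphi_1$. The same argument on $[\tau_1,\tau_1+\pi]$ shows that $e^{c'\tau}\varphi_2$ is a negative constant on $[\tau_1,\tau_2]$. It is strictly increasing on $[\tau_2,\tau_1+\pi]$, where it ends with a positive value. Thus $\varphi_2$ has exactly one zero in each half period. We apply this to the last two factors.
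\end{proof}

We work in the closed convex set
$$\cK=\big\{z\in C^1(\T):\ z\text{ is antiperiodic},\ z(0)=1,\ z'\leq0\text{ on }[0,\pi]\big\}.$$
The map $z\mapsto g(z)$ is continuous from $\cK$ into itself.

\begin{lemma}\label{layers}
Let $z\in\cK$ and $\varphi=g(z)$. Then ${\rm Re}\,\hat z_1>0$, so that $\psi(z)=\arg\hat z_1\in(-\frac\pi2,\frac\pi2)$ is well defined and continuous on $\cK$. Moreover
$$|\psi(\varphi)-\psi(z)|\leq\frac\pi2,\qquad|\hat\varphi_k|\leq\sqrt2\,|\hat\varphi_1|\quad\text{for all }k.$$
\end{lemma}

\begin{proof}
For $0<s<1$, the set $I_s=\{z>s\}$ is an open arc which contains $0$ and is disjoint from $I_s+\pi$. Write $I_s=(c_s-l_s,c_s+l_s)$, with $|c_s|<l_s\leq\pi/2$. These arcs are nested, so $|c_s-c_{s'}|\leq|l_s-l_{s'}|<\pi/2$. Hence all the centres $c_s$ lie in one interval of length at most $\pi/2$.

We have
$$z=\int_0^1(1_{I_s}-1_{I_s+\pi})\,ds,\qquad\varphi=\int_0^1(1_{I_s}-1_{I_s+\pi})\,ps^{p-1}ds.$$
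The even Fourier coefficients vanish, and for odd $k$
$$\hat z_k=\frac2\pi\int_0^1\frac{\sin kl_s}{k}e^{-ikc_s}ds,\qquad\hat\varphi_k=\frac2\pi\int_0^1\frac{\sin kl_s}{k}e^{-ikc_s}ps^{p-1}ds.$$
Thus $\hat z_1$ and $\hat\varphi_1$ have positive real parts and belong to a common sector of opening at most $\pi/2$. Projecting on the bisector of this sector, we get
$$|\hat\varphi_1|\geq\frac1{\sqrt2}\,\frac2\pi\int_0^1\sin l_s\;ps^{p-1}ds.$$
The last assertion follows from $|\sin kl_s|\leq|k|\sin l_s$.
\end{proof}

\subsection{Existence of a cycle}

The influence of the higher harmonics is measured by
$$\eta(\omega)=2\sum_{k\geq3,\ k\text{ odd}}k\,\frac{R(\omega)}{R(k\omega)}.$$

\begin{proposition}\label{cycle}
Let $m\geq3$. Assume that, for some $\omega_2>0$,
\begin{equation}\label{crit}
\theta(\omega_2)>\pi+\arcsin\min\{1,\eta(\omega_2)\}.
\end{equation}
Then \eqref{ode} has a real periodic solution which changes sign. This holds in particular if $\Theta>3\pi/2$.
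\end{proposition}

\begin{proof}
We fix $\omega_1\in(0,\omega_2)$ such that $\theta(\omega_1)<\pi/2$.

\smallskip\noindent{\it Step 1: a compact map and a mismatch function.} Let $z\in\cK$ and $\omega\in[\omega_1,\omega_2]$. Put $\varphi=g(z)$ and $y=G_\omega\varphi$. Since $\varphi'\in\mathcal A$, Lemma \ref{zeros} shows that $y'$ has exactly two zeros, which are antipodal. Hence $y$ has a unique maximum point $\tau_*\in\T$, it decreases on $[\tau_*,\tau_*+\pi]$, and $\mu=y(\tau_*)=\|y\|_{L^\infty}>0$. Therefore
$$T(z,\omega)=\mu^{-1}y(\cdot+\tau_*)\in\cK.$$
By uniqueness $\tau_*$ depends continuously on $(z,\omega)$, so $T$ is continuous.

We have $\mu\geq|\hat y_1|=|\hat\varphi_1|/R(\omega)$. By Lemma \ref{layers}, the Fourier coefficients of $T(z,\omega)$ are then bounded by $\sqrt2R(\omega)/R(k\omega)\leq C|k|^{-2m}$. So the range of $T$ is bounded in $C^2(\T)$ and relatively compact in $C^1(\T)$.

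Next we define the continuous real function
$$\Phi(z,\omega)=\theta(\omega)+\psi(g(z))-\psi(T(z,\omega)).$$
The first Fourier coefficient of $T(z,\omega)$ is $\mu^{-1}e^{i\tau_*}e^{i\theta(\omega)}\hat\varphi_1/R(\omega)$. Hence $\Phi\equiv-\tau_*$ modulo $2\pi$.

\smallskip\noindent{\it Step 2: an identity along the orbit.} Assume that $T(z,\omega)=z$. Lemma \ref{layers} gives $|\Phi-\theta(\omega)|\leq\pi/2$. Furthermore
$$\hat z_k=\frac{e^{i(\theta(k\omega)-k\Phi)}}{\mu R(k\omega)}\,\hat\varphi_k.$$
Since $\int_\T g(z)z'\,d\tau=0$, Parseval's formula yields
$$\sum_{k\geq1,\ k\text{ odd}}\frac{k\,|\hat\varphi_k|^2}{R(k\omega)}\sin\big(\theta(k\omega)-k\Phi\big)=0.$$
We isolate the term $k=1$ and use Lemma \ref{layers}. This gives $|\sin(\Phi-\theta(\omega))|\leq\eta(\omega)$, and therefore
$$|\Phi-\theta(\omega)|\leq\arcsin\min\{1,\eta(\omega)\}.$$
In particular $\Phi<\pi$ if $\omega=\omega_1$, and $\Phi>\pi$ if $\omega=\omega_2$.

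\smallskip\noindent{\it Step 3: closing the orbit.} Let $\Lambda$ be the nearest point projection of $\R$ onto $[\omega_1,\omega_2]$. By Schauder's theorem, the map
$$(z,\omega)\mapsto\Big(T(z,\omega),\ \Lambda\big(\omega+\pi-\Phi(z,\omega)\big)\Big)$$
has a fixed point in $\cK\times[\omega_1,\omega_2]$. By Step 2 the value $\omega$ cannot be $\omega_1$ or $\omega_2$. Hence $\Phi(z,\omega)=\pi$ and $\tau_*=\pi$. By antiperiodicity this means $G_\omega g(z)=-\mu z$. Then $v(t)=\mu^{-\frac1{p-1}}z(\omega t)$ solves \eqref{ode}.
\end{proof}

It remains to check \eqref{crit}. All the terms of the sum \eqref{theta} are positive, and all the factors of
\begin{equation}\label{ratio}
\frac{R(k\omega)^2}{R(\omega)^2}=\prod_{j=0}^{m-1}\frac{a_j^2+k^2\omega^2}{a_j^2+\omega^2}\cdot\frac{b_j^2+k^2\omega^2}{b_j^2+\omega^2}
\end{equation}
are at least $1$ when $k\geq1$. So we may discard any of them.

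\subsection{The case of large $N$}

\begin{lemma}\label{largeN}
If $m\geq3$ and $N\geq2m+38+\frac{42m}{p-1}$, then \eqref{crit} holds.
\end{lemma}

\begin{proof}
Put $A=a+2$ and $B=b+2$. The assumption reads $B\geq20A$, and it implies $B\geq40$. We take $\omega=B/4\geq5A$ and keep only the indices $j=0,1,2$. Since $\arctan s\leq s$,
$$\theta(\omega)\geq\frac{3\pi}2-\frac{3A}\omega-\omega\Big(\frac1{B-2}+\frac1B+\frac1{B+2}\Big)\geq\frac{3\pi}2-0.6-0.752>\pi+0.21.$$
For these indices, $\sum a_j^2=3A^2+8\leq5A^2\leq\omega^2/5$ and $b_j^2\leq(4.2\,\omega)^2<18\,\omega^2$. Hence \eqref{ratio} gives
$$\frac{R(k\omega)}{R(\omega)}\geq e^{-1/10}\,k^3\Big(\frac{18+k^2}{19}\Big)^{3/2}.$$
The last factor exceeds $1.69$ for $k=3$, $3.4$ for $k=5$, and $6.6$ for $k\geq7$. The sum of $k^{-2}$ over odd $k\geq7$ is $\frac{\pi^2}8-1-\frac19-\frac1{25}<0.083$. Thus
$$\eta(\omega)\leq2e^{1/10}\Big(\frac1{9\times1.69}+\frac1{25\times3.4}+\frac{0.083}{6.6}\Big)<0.2.$$
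Finally $\arcsin0.2<0.21$.
\end{proof}

\subsection{The case of large $m$}

\begin{lemma}\label{largem}
Let $D\geq5$ and $0<\eps<1$. There exists $m_0(D,\eps)$ such that \eqref{crit} holds whenever $m\geq m_0$, $N=2m+D$ and $\delta\geq4+\eps$.
\end{lemma}

\begin{proof}
Here $0<a<b<D$. We take $\omega=\sqrt m$. Comparing the sum in \eqref{thetal} with an integral, we get
$$\theta(\omega)\geq\frac12\int_a^b\Big(\arctan\frac{s+2m}\omega-\arctan\frac s\omega\Big)ds\geq\frac{4+\eps}2\Big(\arctan(2\sqrt m)-\arctan\frac D{\sqrt m}\Big).$$
The right-hand side tends to $\pi+\pi\eps/4$ as $m\to\infty$.

The number $n$ of indices $j$ such that $a_j\leq\omega$ is at least $(\sqrt m-D)/2$. For each of them, the factor containing $a_j$ in \eqref{ratio} is at least $(1+k^2)/2\geq k$. Hence $\eta(\omega)\leq2\sum_{k\geq3}k^{1-n/2}$, which tends to $0$. Both estimates are uniform in $p$.
\end{proof}

The inequality $\delta\geq4+\eps$ is equivalent to $p\geq\frac{N+2m-4-\eps}{N-2m-4-\eps}$. So Theorem B follows from Proposition \ref{cycle} and Lemmas \ref{weak}, \ref{largeN} and \ref{largem}.

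\begin{proof}[Proof of Theorem B']
We may assume that $0\in\Omega$. Let $u$ be the singular solution, and let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $0$. Then $\zeta u\in H^m_0\cap L^{p+1}$, and $f=(-\Delta)^m(\zeta u)+g(\zeta u)$ vanishes near $0$. Since $g$ is $C^1$, we have $u\in C^{2m+1}(\R^N\setminus\{0\})$, so $f\in C^1_c(\Omega)$. If $p$ is an odd integer, then $g$ is a polynomial and $f\in C_c^\infty(\Omega)$. The function $\zeta u$ is a critical point of the strictly convex functional \eqref{func}, hence it is the minimizer.
\end{proof}

\rem If $m$ is large enough, every dimension $N\geq2m+5$ carries real singular solutions for large $p$. Indeed Lemma \ref{largeN} covers $N-2m\geq39$, and Lemma \ref{largem} covers the finitely many remaining values of $N-2m$. For $m=3$, real solutions are regular for all $p$ if $N\leq30$, and they can be singular if $N\geq45$. We leave the dimensions $31\leq N\leq44$ open. Regularity up to the boundary for $p<p^*$ is not treated here either.

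\section{The limit case $p=\infty$}

\begin{proof}[Proof of Theorem C]
Consider $P$ and $\theta$ for $a=0$ and $b=N-2m$. This phase is larger than the phase for any finite $p$, so it exceeds $\pi$ somewhere, and it tends to $0$ at infinity. Choose $\beta>0$ such that $\theta(\beta)=\pi$. Then $u=|x|^{i\beta}$ belongs to $H^m(B_1;S^1)$ and, as in Lemma \ref{weak},
$$(-\Delta)^mu=-R(\beta)\,|x|^{-2m}u\quad\text{in }\mathcal D'(\R^N).$$
By the Hardy--Rellich inequality, this equation can be tested with any element of $H^m_0(B_1)$.

We conclude with the computation used by J\"ager and Kaul \cite{JK} for the equator map. If $w$ is a competitor, then $|w|=|u|=1$ gives $-2u\cdot(w-u)=|w-u|^2$. Therefore
$$\int_{B_1}|\nabla^mw|^2-\int_{B_1}|\nabla^mu|^2=\int_{B_1}|\nabla^m(w-u)|^2+R(\beta)\int_{B_1}\frac{|w-u|^2}{|x|^{2m}},$$
which is positive unless $w=u$. The description of the tangent maps follows from $u(kx)=e^{i\beta\ln k}u(x)$.
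\end{proof}

\end{document}
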